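\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,upref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\Sc}{\mc{S}}
\newcommand{\XX}{\mc{X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Big\lVert #1\Big\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\maxsupp}{maxsupp}
\DeclareMathOperator{\minsupp}{minsupp}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\tg}{tag}
\DeclareMathOperator{\hgt}{ht}

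\begin{document}
\title[The unconditional classes of the Ferenczi--Rosendal list]{All unconditional classes of the Ferenczi--Rosendal list are non-empty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct reflexive Banach spaces with an unconditional basis in each of the four subclasses of type (4), i.e. quasi-minimal and tight by range, of the Ferenczi--Rosendal list. One of them is tight with constants and uniformly inhomogeneous, and another is strongly asymptotic $\ell_\infty$. The same construction realizes all subclasses of types (3) and (5). Hence each of the fifteen classes of the list that consist of spaces with an unconditional basis is non-empty. The examples are built from lattices of multipliers from Tsirelson space into a mixed Tsirelson space with a coding function.
\end{abstract}
\maketitle

\section*{Introduction}

Gowers' classification program \cite{g2} asks for a list of hereditary classes of Banach spaces such that every space has a subspace in one of them. V. Ferenczi and C. Rosendal \cite{fr1} obtained a list of nineteen classes by combining Gowers' two dichotomies, three dichotomies of their own and one of A. Tcaciuc \cite{tc}. They asked which of these classes are non-empty. We answer this question for all classes of spaces with an unconditional basis.

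We first recall the properties involved. Spaces are real, and subspaces are closed and infinite dimensional. Let $X$ have a basis $(e_n)$. The space $X$ is \textit{minimal} if it embeds into all its subspaces, and \textit{quasi-minimal} if any two subspaces have isomorphic further subspaces. It is \textit{sequentially minimal} if every block subspace contains a block sequence $(y_n)$ such that every subspace of $X$ contains a sequence equivalent to a subsequence of $(y_n)$. It is \textit{locally minimal} if it is finitely representable, with a fixed constant, in all its subspaces.

On the other side, $X$ is \textit{tight} if for every subspace $Y$ there are finite sets $G_1<G_2<\dots$ such that for no infinite $A\subset\N$ does $Y$ embed into $[e_n: n\notin\bigcup_{k\in A}G_k]$. It is \textit{tight by support}, resp. \textit{by range}, if for every block subspace $Y=[y_k]$ one can take $G_k=\supp y_k$, resp. $G_k=\ran y_k$. It is \textit{tight with constants} if there are always successive intervals $G_K$ such that $Y$ does not embed with constant $K$ into $[e_n:n\notin G_K]$.

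Finally, $X$ is \textit{strongly asymptotic $\ell_p$} if for some $C$ and every $n$, any $n$ disjointly supported unit vectors lying far enough along the basis are $C$-equivalent to the unit vector basis of $\ell_p^n$. It is \textit{uniformly inhomogeneous} if for every $C$ there is $n$ such that any subspaces $Y_1,\dots,Y_{2n}$ contain unit vectors $y_i\in Y_i$ with $(y_i)_{i\le n}$ not $C$-equivalent to $(y_i)_{i>n}$.

\begin{theorem}[Ferenczi--Rosendal classification \cite{fr1}]
Every infinite dimensional Banach space has a subspace with a basis of one of the following types:
\begin{enumerate}
\item hereditarily indecomposable (HI), tight by range,
\item HI, tight, sequentially minimal,
\item unconditional, tight by support,
\item unconditional, tight by range, quasi-minimal,
\item unconditional, tight, sequentially minimal,
\item unconditional, minimal.
\end{enumerate}
In cases \textup{(3)}, \textup{(4)} and \textup{(5)} the subspace can be chosen to be in addition
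\begin{enumerate}
\item[(a)] tight with constants and uniformly inhomogeneous, or
\item[(b)] locally minimal and uniformly inhomogeneous, or
\item[(c)] tight with constants and strongly asymptotic $\ell_p$ for some $p<\infty$, or
\item[(d)] strongly asymptotic $\ell_\infty$, hence locally minimal.
\end{enumerate}
\end{theorem}

Each of the types (1) and (2) splits into a class (a), tight with constants, and a class (b), locally minimal. Type (6) splits into three classes, represented by Schlumprecht space, the dual of Tsirelson space, and $\ell_p$. Tsirelson space is of type (5c). Examples of types (1b), (3b), (3c) and (3d) are given in \cite{fr2}, and one of type (2b) in \cite{fs}.

The first space of type (4) is due to S.A. Argyros, A. Manoussakis and A. Pelczar-Barwacz \cite{amp}. It is locally minimal \cite[Section 4]{mp} and yields (4b). Manoussakis and Pelczar-Barwacz \cite{mp} then constructed a reflexive space $\XX_{cr}$ of type (4) which is tight with constants. That space is strongly asymptotic $\ell_1$, so it is of type (4c). We know of no earlier examples of types (3a), (4a), (4d), (5a), (5b) or (5d). Our result is the following.

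\begin{theorem}\label{main}
For $\nu\in\{3,4,5\}$ and $\eta,\tau\in\{\frac12,1\}$ there is a reflexive space $\XX_{\nu,\eta,\tau}$ with a $1$-unconditional basis which is of type $(\nu)$ and belongs to the subclass given by the table.
\[
\begin{array}{c|cc}
 & \eta=\frac12 & \eta=1\\[2pt]\hline
\tau=\frac12 & \textup{(a)} & \textup{(b)}\\[2pt]
\tau=1 & \textup{(c)},\ p=2 & \textup{(d)}
\end{array}
\]
In particular all four subclasses of type \textup{(4)} are non-empty, and so are all fifteen classes into which the types \textup{(3)--(6)} split.
\end{theorem}

The space $\XX_{4,\frac12,\frac12}$ is thus reflexive, quasi-minimal, and tight by range and with constants, as is $\XX_{cr}$, but it has no strongly asymptotic $\ell_p$ block sequence. This shows that tightness with constants does not force such a structure, cf. \cite[Problem 9.1]{fr1}. The spaces $\XX_{5,1,\tau}$ are locally and sequentially minimal and have no minimal subspace; the example with these properties in \cite{fs} is HI. We do not settle the classes (1a) and (2a) of HI spaces which are tight with constants. They are now the only two of the nineteen classes without an example.

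The construction treats the type $(\nu)$ and the local structure separately. The type is determined by an auxiliary space $X$. It is a mixed Tsirelson space in the sense of \cite{ad}, with special functionals coded as in \cite{mr,gm,g0}. From \cite{mp} we take the idea of coding sets of controlled complexity which contain the supports of the functionals, and of proving quasi-minimality by a replacement in a tree-analysis. We call these sets windows. Three levels of their complexity give the types (3), (4) and (5).

The local structure is supplied by Tsirelson space $T$. We pass to the lattice of multipliers from $T$, or from its $2$-convexification, into $X$, and for $\eta=\frac12$ to its Calder\'on product with $\ell_1$. All estimates for disjointly supported vectors then come from $T$, so $X$ need not be a modified space. This keeps the tree-analyses simple. It also allows $X$ to contain the interlaced copies of $\ell_\infty^n$ known from \cite{kl,adkm}, which give uniform inhomogeneity.

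Section 1 contains notation and the known facts that we use. In Section 2 we define the spaces and prove the basic estimates. Section 3 deals with tightness with constants, quasi-minimality, sequential minimality and the other forms of tightness. Section 4 treats uniform inhomogeneity and local minimality, and ends with the proof of Theorem \ref{main}.

\section{Preliminaries}

Products and powers of sequences are taken coordinatewise, with $h^0=1$. We write $\langle x,f\rangle$ or $f(x)$ for $\sum_n x(n)f(n)$, and $Ex$ for the restriction of $x$ to a set $E$. A vector \textit{starts} at the minimum of its support, and it \textit{meets} $E$ if its support does. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

The Schreier families \cite{aa} are defined as follows: $\Sc_0$ consists of the singletons and $\emptyset$, and $\Sc_{r+1}$ consists of the sets $F_1\cup\dots\cup F_k$ with $k\le F_1<\dots<F_k$ and $F_i\in\Sc_r$. They increase with $r$, and they are stable under taking subsets and under moving points to the right (spreading). Successive sets or vectors are \textit{$\Sc_r$-admissible} if their first points form a set in $\Sc_r$. The union of an $\Sc_r$-admissible family of sets from $\Sc_s$ belongs to $\Sc_{r+s}$.

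A \textit{frame} is a sequence of intervals $I_l=(q_{l-1},q_l]$ with $q_0\ge1$. A sequence $(x_l)$ \textit{lies in} the frame if $\supp x_l\subset I_l$. When passing to a subsequence we keep the right endpoints and extend the intervals to the left. A set $B$ of indices is \textit{$r$-small} if $\{q_l:l\in B\}\in\Sc_r$. We shall use the following facts.
\begin{enumerate}
\item[(S1)] If $F\in\Sc_r$, then $\{l: I_l\cap F\ne\emptyset\}$ is $r$-small.
\item[(S2)] If $B$ is $r$-small and $p_l\in I_l$, then $\{p_l:l\in B\}\in\Sc_{r+1}$.
\item[(S3)] Let $r\ge1$, $F\in\Sc_r$, and let $\pi:G\to F$ be at most $3$-to-$1$ with $n\ge5\pi(n)$ for all $n\in G$. Then $G\in\Sc_r$.
\end{enumerate}
The first two follow by spreading, after separating the first point in (S2). For (S3), induction on $r$ gives $\{3p,3p+1,3p+2:p\in F\}\in\Sc_r$, and $G$ is a spread of a subset of this set.

\begin{definition}
Fix a frame. An \textit{$r$-scc} (special convex combination), $r\ge2$, is a probability $b=(b_l)$ with $(r-1)$-small support such that $b(B)\le4^{-r}$ for every $(r-2)$-small $B$. A finitely supported measure $b$ is \textit{$R$-diffuse} if its total mass is at most $1$ and $b(B)\le R^{-3}$ whenever $B$ is $r$-small with $r\le 3R/4$.
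\end{definition}

Every infinite set of indices supports an $r$-scc, see \cite[Prop. 2.3]{at}.

Let $T$ be Tsirelson space in the form of \cite{fj}. We denote by $B_T^+$ the set of non-negative finitely supported vectors in its unit ball. We need two classical results, both of which can also be found in \cite{cs}.
\begin{enumerate}
\item[(T1)] \cite{cjt} If $(t_l)$ lies in a frame, then
\[
\Norm{\sum t_l}_T\lesssim\Norm{\sum\norm{t_l}_Te_{q_l}}_T\lesssim\Norm{\sum t_l}_T .
\]
\item[(T2)] \cite{co} If $t_1,\dots,t_n$ are disjointly supported in $[n,\infty)$, then $\sum\norm{t_i}_T\lesssim\norm{\sum t_i}_T$.
\end{enumerate}
The definition of the norm of $T$ gives
\[
2^{-r}\max_{F\in\Sc_r}\norm{Ft}_1\le\norm{t}_T\le2^{-r}\norm{t}_1+\max_{F\in\Sc_{r-1}}\norm{Ft}_1 .
\]
Together with (T1) this yields
\begin{equation}\label{eq:T}
\sum_{l\in B}\norm{I_lt}_T\lesssim2^r,\qquad \Norm{2^r\sum_l b_lt_l}_T\lesssim1
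\end{equation}
whenever $t,t_l\in B_T^+$, $(t_l)$ lies in the frame, $B$ is $r$-small and $b$ is an $r$-scc.

We also use once Lozanovski\u\i's factorization \cite{lo}: every finitely supported probability on $\N$ is a product $\theta\theta^*$ of non-negative vectors with $\norm{\theta}_T=\norm{\theta^*}_{T^*}=1$.

\section{Definition of the spaces $\XX_{\nu,\eta,\tau}$}

\subsection{The auxiliary space}
Let $m_1=64$ and $m_{j+1}=2^{m_j}$. For $j\ge2$ we call $m_j$ \textit{special}, \textit{coded} or \textit{neutral} if $j\equiv0$, $1$ or $2\pmod 3$ respectively. Note that $m_{j-1}\le m_j^{1/4}\in\N$.

Fix $\nu\in\{3,4,5\}$. For a coded $R$ the family $\mc{D}_R$ of \textit{windows} consists of the following non-empty finite sets:
\begin{itemize}
\item for $\nu=3$, all of them;
\item for $\nu=4$, the unions of $\Sc_R$-admissible families of \textit{pieces}, where a piece is a set $P$ which is the union of an $\Sc_{\min P}$-admissible family of intervals;
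\item for $\nu=5$, the unions of $\Sc_{\sqrt R}$-admissible families of intervals.
\end{itemize}
Fix an injective \textit{coding function} $\sigma$ which assigns to each pair $(R,D)$, $D\in\mc{D}_R$, a coded number $\sigma(R,D)>\max(R,\max D)$. A \textit{chain} is a finite or infinite sequence $(R_i,D_i)$ with $D_i\in\mc{D}_{R_i}$, $D_i<D_{i+1}$ and $R_{i+1}=\sigma(R_i,D_i)$.

Let $W$ be the smallest subset of $c_{00}$ which contains $0$ and all $e_n$, and is closed under the following operations.
\begin{enumerate}
\item[($\alpha$)] The \textit{regular} operation of \textit{order} $r\ge1$ and \textit{weight} $\frac1{r+1}$ forms $f=\frac1{r+1}\sum f_i$, where $(f_i)$ is $\Sc_r$-admissible and $r\le\minsupp f$. We call such an $f$ regular of order $r$.
\item[($\beta$)] For special $m$, the \textit{special} operation of order $m^2$ and weight $\frac1m$ forms $f=\frac1m\sum_{i\in F}f_i$, where $(f_i)_{i\in F}$ is $\Sc_{m^2}$-admissible and $m^2\le\minsupp f$. Here we require that, for some chain $(R_i,D_i)$ with $R_1>m$, each $f_i$, $i\in F$, is regular of order $R_i$ and is supported in $D_i$.
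\end{enumerate}
By induction $W$ is closed under restrictions to subsets of $\N$, and a non-zero restriction is formed by the same operation as the original functional. Let $X$ be the completion of $c_{00}$ under $\norm{x}_X=\sup_{f\in W}f(|x|)$. For $r\ge1$ put
\[
\norm{x}_{[r]}=\sup\Big\{\sum_i f_i(|x|):\ (f_i)\subset W\text{ is }\Sc_r\text{-admissible}\Big\}.
\]
At most $r-1$ members of such a family start before $r$. Hence
\begin{equation}\label{eq:2r}
\Norm{\sum_i f_i}_{X^*}\le2r,\qquad \norm{x}_X\le\norm{x}_{[r]}\le 2r\norm{x}_X .
\end{equation}

Every non-zero $f\in W$ has a \textit{tree-analysis} $(f_\al)$, a finite tree recording how $f$ is built from the vectors $e_n$. We identify a node $\al$ with $f_\al$ when speaking of supports. For a non-terminal node let $r(\al)$ and $w(\al)$ be the order and the weight of its operation; thus $r(\al)\le\minsupp f_\al$. The \textit{tag} and the \textit{height} of a node are
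\[
\tg(\al)=\prod_{\be\prec\al}w(\be),\qquad \hgt(\al)=\sum_{\be\prec\al}r(\be).
\]
An immediate successor $\be$ of a special node has a coded order and a window $D_\be$. We call it \textit{linked} if it is not the first immediate successor of that node.

\begin{lemma}\label{tree}
Fix $f\in W$ with a tree-analysis.
\begin{enumerate}
\item[(a)] The starting points of the nodes of height at most $r$ form a set in $\Sc_r$.
\item[(b)] Let $f$ meet $I=(q,q']$, and let no node of height at most $r$ start in $I$. Then there is a node $\be$ with $\hgt(\be)\le r<\hgt(\be)+r(\be)$, $r(\be)\le q$ and $If=\tg(\be)If_\be$. Hence $f(x)\le\tg(\be)w(\be)\norm{x}_{[q]}$ for $x$ supported in $I$.
\item[(c)] Let $R=m_j$, $j\ge2$. Consider finitely many operations, none of which is special of weight $1/R$, and let $\pi$ be the product of their weights. If $\pi\ge R^{-2}$, then the sum of their orders is at most $\sqrt R+1/\pi$. In particular, if this sum is at least $R/3$, then $\pi<4/R$.
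\item[(d)] Distinct linked nodes have distinct orders.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows by induction on the tree, since a node starts where its first successor does.

(b) The root starts before $I$. Suppose that $\al$ starts before $I$ and $If=\tg(\al)If_\al$; then $\al$ is not terminal. If its successors have height at most $r$, then none of them starts in $I$, so exactly one of them meets $I$, and we pass to it. The process stops at the required node.

(c) There are at most $2\log_2R=2m_{j-1}$ operations, and the special ones have orders at most $m_{j-1}^2$. They contribute at most $2m_{j-1}^3\le\sqrt R$. For the regular ones, $\sum r_i\le\prod(r_i+1)\le1/\pi$.

(d) Let $\be$ be linked and let $\be^-$ be the preceding successor of the same node. By the choice of $\sigma$ we have $\maxsupp f_{\be^-}<r(\be)\le\minsupp f_\be$. The two bounds are consecutive points of $\supp f$, and this pair of points determines $\be$.
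\end{proof}

\begin{definition}\label{flat}
A vector $x\ge0$ in $c_{00}$ is \textit{$q$-flat} if $\supp x\subset(5q,\infty)$ and $\norm{x}_{[q]}\le1$. A sequence $(x_l)$ lying in a frame is a \textit{rapidly increasing sequence} (RIS) if each $x_l$ is $q_{l-1}$-flat.

Let $R$ be coded or neutral. We call $x$ \textit{$R$-pure} if it is $R^{1/4}$-flat and $\sum f_s(x)\le1/R$ for every $\Sc_{R^{1/4}}$-admissible family $(f_s)$ of regular functionals whose orders are coded and greater than $R$.
\end{definition}

A $q$-flat vector is $q'$-flat for $q'\le q$, so a subsequence of a RIS is a RIS. If $x$ is $q$-flat and $f$ is regular of order $r\le q$, then $f(x)\le1/r$. In particular
\begin{equation}\label{eq:low}
f(x)\le1/r\quad\text{if $x$ is $R$-pure and $f$ is regular of coded order $r<R$.}
\end{equation}

\begin{lemma}\label{exact}
Let $R$ be coded or neutral, let $(x_l)$ be a RIS of $R$-flat vectors, and let $b$ be $R$-diffuse. Then $\frac R5\sum b_lx_l$ is $R$-pure.
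\end{lemma}

\begin{proof}
Put $x=R\sum b_lx_l$ and let $(f_s)$ be $\Sc_{R/4}$-admissible. Let $B$ be the set of $l$ such that a node of height at most $R/2$ of some $f_s$ starts in $I_l$. By Lemma \ref{tree}(a) and (S1) the set $B$ is $3R/4$-small. For $l\in B$ we use $\sum_sf_s(x_l)\le1$. For $l\notin B$ at most one $f_s$ meets $I_l$, and $f_s(x_l)\le4/R$ by Lemma \ref{tree}(b),(c). Thus $\sum f_s(x)\le R^{-2}+4$.

Suppose moreover that the $f_s$ are regular of coded orders greater than $R$, hence at least $2^R$. For $l\notin B$ a functional $f_s$ meeting $I_l$ has order at most $q_{l-1}$, so $f_s(x_l)\le2^{-R}$. Thus $\sum f_s(x)\le R^{-2}+R2^{-R}\le1/R$.
\end{proof}

\begin{lemma}\label{miss}
Let $(R_l,D_l)$ be a subsequence of a chain. Let $(x_l)$ lie in a frame with $q_{l-1}\le R_l^{1/4}$, where $x_l$ is $R_l$-pure and $\supp x_l\cap D_l=\emptyset$. If $m$ is special and $b$ is $m^2$-diffuse, then $\norm{\sum b_lx_l}_X\le5m^{-2}$.
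\end{lemma}

\begin{proof}
Fix $f\in W$. The set $B_1$ of those $l$ for which a node of height at most $m^2/2$ starts in $I_l$ is $m^2/2$-small. For $l\notin B_1$ with $I_lf\neq0$ let $\be_l$ be given by Lemma \ref{tree}(b) with $r=m^2/2$. Its predecessors have orders at most $m^2/2$, so they are not special of weight $1/m$. If $\be_l$ is not such a node either, then $f(x_l)\le4m^{-2}$ by Lemma \ref{tree}(c) with $R=m$.

Let $\be_l$ be special of weight $1/m$. Then $m^2\le q_{l-1}\le R_l^{1/4}$, and the immediate successors of $\be_l$ have distinct coded orders greater than $m$. By \eqref{eq:low} and purity, those of order different from $R_l$ give together at most $2^{1-m}+1/R_l\le1/m$ on $x_l$. Hence $f(x_l)\le m^{-2}$, unless a successor of order $R_l$ meets $\supp x_l$. Let $B_2$ be the set of indices $l$ for which this happens.

For $l\in B_2$ the chain of $\be_l$ contains $R_l$ with a window different from $D_l$. As $\sigma$ is injective, this chain contains no $R_{l'}$ with $l'>l$. So the nodes $\be_l$, $l\in B_2$, are distinct. They are also incomparable, since they have order $m^2$ and height at most $m^2/2$. Their starting points are therefore distinct and form a set in $\Sc_{m^2/2}$. Since $\be_l$ starts before $q_l$, the set $B_2$ is $m^2/2$-small. Altogether $f(\sum b_lx_l)\le2m^{-6}+4m^{-2}$.
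\end{proof}

\subsection{The lattices}
Fix $\eta,\tau\in\{\frac12,1\}$ and let $\mc{G}$ be the convex hull of $\{ft^\tau:f\in W,\ t\in B_T^+\}$. We write its elements as $g=\E[ft^\tau]$, where $(f,t)$ is a random pair taking finitely many values. On $c_{00}$ define
\[
\norm{z}_M=\sup_{g\in\mc{G}}\langle|z|,g\rangle=\sup_{t\in B_T^+}\norm{zt^\tau}_X,\qquad
\norm{y}=\sup_{g\in\mc{G}}\langle|y|,g^\eta\rangle .
\]
The space $\XX=\XX_{\nu,\eta,\tau}$ is the completion of $(c_{00},\norm{\cdot})$, and $(e_n)$ is a normalized $1$-unconditional basis of it. For $\eta=1$ the two norms coincide.

A \textit{factorization} of $y\in c_{00}$ is a pair $(z,h)$ of non-negative vectors supported in $\supp y$, with $|y|\le z^\eta h^{1-\eta}$ and $\norm{h}_1\le1$. By H\"older's inequality we then have $\langle|y|,g^\eta\rangle\le\langle z,g\rangle^\eta$ for all $g\ge0$. Moreover,
\begin{equation}\label{eq:fact}
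\norm{y}=\min\{\norm{z}_M^\eta:\ (z,h)\text{ is a factorization of }y\},
\end{equation}
and consequently $\langle|y|,g^\eta\rangle\le\norm{y}\,\norm{g}_{M^*}^\eta$ for all $g\geq0$.

Formula \eqref{eq:fact} is trivial for $\eta=1$. For $\eta=\frac12$ and $\norm{y}=1$, let $g$ maximize $\langle|y|,g^{1/2}\rangle$ over the closure of $\{g\in\mc{G}:\supp g\subset\supp y\}$. Then $g>0$ on $\supp y$. Put $z=|y|g^{-1/2}$ and $h=|y|g^{1/2}$. Differentiating along the segment from $g$ to any other $g'$ in this set gives $\langle z,g'\rangle\le\langle z,g\rangle=1$, as required.

Lower estimates in $\XX$ will come from the following identity. Let $g_l=\E[f_lt_l^\tau]$, where $(f_l)$ and $(t_l)$ lie in a frame. Taking the pairs $(f_l,t_l)$ to be independent, we have for $\phi_l,\theta_l\ge0$
\begin{equation}\label{eq:test}
\sum_l\phi_l\theta_l^\tau g_l=\E\Big[\Big(\sum_l\phi_lf_l\Big)\Big(\sum_l\theta_lt_l\Big)^\tau\Big].
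\end{equation}

\begin{lemma}\label{test}
Let $(y_l)$ lie in a frame, and let $(\phi,\theta)$ be a pair of non-negative sequences, possibly random with finitely many values. Suppose that always $\norm{\sum\theta_le_{q_l}}_T\le A'$, and that $\norm{\sum\phi_lf_l}_{X^*}\le A$ for all $f_l\in W$ with $\supp f_l\subset\supp y_l$. Then for all $(a_l)\in c_{00}$
\[
\sum_l|a_l|\,\norm{y_l}\,\big(\E[\phi_l\theta_l^\tau]\big)^\eta\lesssim (AA'^\tau)^\eta\Norm{\sum_la_ly_l}.
\]
\end{lemma}

\begin{proof}
Choose $g_l=\E[f_lt_l^\tau]\in\mc{G}$, with $f_l$ and $t_l$ supported in $\supp y_l$, such that $\langle|y_l|,g_l^\eta\rangle\ge\norm{y_l}/2$. By \eqref{eq:test}, (T1) and convexity, $g=\sum\E[\phi_l\theta_l^\tau]g_l$ satisfies $\norm{g}_{M^*}\lesssim AA'^\tau$. Now evaluate $\langle|\sum a_ly_l|,g^\eta\rangle$.
\end{proof}

For $(y_l)$ lying in a frame, an $r$-scc $b$ and $\lambda>0$, put
\[
\Sigma(\lambda,b;y_l)=\sum_l(\lambda2^{-\tau r})^\eta\,b_l^{1-\eta\tau}\,y_l .
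\]

\begin{lemma}\label{comb}
Let $y=\Sigma(\lambda,b;y_l)$.
\begin{enumerate}
\item[(a)] $\norm{y}\gtrsim(\lambda/r)^\eta\min_l\norm{y_l}$.
\item[(b)] If $(z_l,h_l)$ are factorizations of $y_l$, then $z=\lambda2^{-\tau r}\sum b_l^{1-\tau}z_l$ and $h=\sum b_lh_l$ form a factorization of $y$, the sums being taken over the support of $b$. For $t\in B_T^+$ we have
\[
zt^\tau=\lambda\sum_lb_l'\,z_lt_l^\tau,\qquad b_l'=b_l^{1-\tau}\big(2^{-r}\norm{I_lt}_T\big)^\tau,
\]
where $t_l$ is the normalization of $I_lt$ in $T$, or $0$. There is an absolute constant $C_0$ such that $b'/C_0$ is $R$-diffuse whenever $r\le R\le8r/7$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) apply Lemma \ref{test} with $\phi_l=1$ on the support of $b$ and $\theta_l=2^rb_l$, using (S2), \eqref{eq:2r} and \eqref{eq:T}. The formulas in (b) are immediate. By H\"older's inequality and \eqref{eq:T}, $b'(B)\lesssim2^{\tau(s-r)}$ for every $s$-small $B$. For $s=r-1$ this bounds the total mass. For $s\le3R/4\le6r/7$ it gives $b'(B)\lesssim2^{-r/14}\lesssim R^{-3}$.
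\end{proof}

We say that $y$ is \textit{$q$-flat in $\XX$}, resp. \textit{$R$-pure in $\XX$}, if it has a factorization $(z,h)$ such that $zt^\tau$ is $q$-flat, resp. $R$-pure, for every $t\in B_T^+$. In both cases $\norm{y}\le1$. A \textit{RIS in $\XX$} is defined accordingly. Flat vectors are found by the blocking argument of James \cite{j}.

\begin{lemma}\label{james}
There is an absolute constant $\delta_0>0$, and for each $q$ there is $\rho(q)\in\N$, with the following property. For every infinite sequence $(v_i)$ of non-zero vectors lying in a frame there is $y=\sum_{i\in A}a_iv_i$ which is $q$-flat in $\XX$, with $\norm{y}\ge\delta_0$ and with $A$ being $\rho(q)$-small.
\end{lemma}

\begin{proof}
We may assume that the $v_i$ are normalized and supported after $5q$. Let $R=2q$. Consider $y=\Sigma(1,b;y_l)$, where $b$ is an $R$-scc and $(y_l)$ is a normalized block sequence of $(v_i)$. By \eqref{eq:fact} and Lemma \ref{comb}(b), $y$ has a factorization with $zt^\tau=\sum b_l'x_l$, where $\norm{x_l}_X\le1$. Given an $\Sc_q$-admissible family, the indices $l$ for which one of its members starts in $I_l$ form a $q$-small set, and every other $I_l$ is met by at most one member. By \eqref{eq:2r}, $\norm{zt^\tau}_{[q]}\le C_0(2qR^{-3}+1)\le2C_0$. Thus $y/(2C_0)^\eta$ is $q$-flat in $\XX$.

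Call the $v_i$ vectors of level $0$. Having an infinite block sequence of level $d$, form an infinite block sequence of combinations $\Sigma(1,b;\cdot)$ of its terms, where each $b$ is an $R$-scc, and normalize them to obtain level $d+1$. The right endpoint attached to a vector $\sum_{i\in A}a_iv_i$ is $q_{\max A}$. By (S2), for a vector of level $d$ the set $A$ is $dR$-small.

Let $C_1\ge1$ be the constant in the second inequality of \eqref{eq:T}, and let $\e=1/(2C_1)$. Suppose that all combinations used up to level $d$ have norm less than $\e$. We claim that for each vector $\sum_{i\in A}a_iv_i$ of level $d$ there is $(\theta_i)_{i\in A}$ with
\[
\Norm{\sum\theta_ie_{q_i}}_T\le C_1^d,\qquad\sum a_i\theta_i^{\eta\tau}\ge\e^{-d}.
\]
This follows by induction: if $\theta^l$ correspond to the vectors of the previous level, take $\theta=2^R\sum b_l\theta^l$. Lemma \ref{test} with $\phi_i=1$ on $A$ now gives $\e^{-d}\lesssim dR\,C_1^d$, that is, $2^d\lesssim dR$. This fails for some $d=d(q)$. Hence one of the combinations up to that level has norm at least $\e$. Take $\rho(q)=d(q)R$ and $\delta_0=\e/(2C_0)$.
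\end{proof}

Thus every block subspace contains a RIS in $\XX$ with norms at least $\delta_0$ and with $q_0$ as large as we wish. Lemmas \ref{exact} and \ref{comb} now give the following.

\begin{corollary}\label{pure}
Let $R$ be coded or neutral and let $(y_l)$ be a RIS in $\XX$ consisting of $R$-flat vectors. If $b$ is an $r$-scc with $7R/8\le r\le R$, then $(5C_0)^{-\eta}\Sigma(R,b;y_l)$ is $R$-pure in $\XX$. In particular every block subspace contains a vector which is $R$-pure in $\XX$ and has norm at least $\delta_1$, where $\delta_1>0$ is an absolute constant.
\end{corollary}

\section{Properties of the spaces $\XX_{\nu,\eta,\tau}$}

\subsection{Asymptotic structure and tightness with constants}
Define $p\in(1,\infty]$ by $1/p=1-\eta\tau$.

\begin{lemma}\label{asym}
Let $y_1,\dots,y_n\in c_{00}$ be supported in $[n,\infty)$.
\begin{enumerate}
\item[(a)] If they are disjointly supported, then $\norm{\sum y_i}\lesssim\norm{(\norm{y_i})_i}_p$.
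\item[(b)] If $\eta=\frac12$, then the average over signs satisfies $\E\norm{\sum\pm y_i}\lesssim\norm{(\norm{y_i})_i}_p$.
\item[(c)] If $\eta=\frac12$ and they are disjointly supported, then $\sum\norm{y_i}^2\le\norm{\sum y_i}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/s=1-\tau$, and let $z_1,\dots,z_n$ be disjointly supported in $[n,\infty)$. For $t\in B_T^+$ let $t_i$ be the restriction of $t$ to $\supp z_i$. By H\"older's inequality and (T2),
\[
\Norm{\sum z_it^\tau}_X\le\sum\norm{z_i}_M\norm{t_i}_T^\tau\lesssim\norm{(\norm{z_i}_M)_i}_s .
\]
This is (a) for $\eta=1$. For $\eta=\frac12$, (a) follows from (b).

To prove (b) assume $\sum\norm{y_i}^p=1$. By \eqref{eq:fact} we can write $y_i^2\le z_ih_i$ with $\norm{z_i}_M\le\norm{y_i}^{2-p}$ and $\norm{h_i}_1\le\norm{y_i}^p$. The vector $z=\max_iz_i$ is a disjoint sum of restrictions of the $z_i$. Hence $\norm{z}_M\lesssim1$, because either $p=2$ and $s=\infty$, or $(2-p)s=p$. For each choice of signs put $h_\pm=(\sum\pm y_i)^2/z$ on $\supp z$. Then $\E h_\pm\le\sum h_i$, so $\E\norm{\sum\pm y_i}^2\le\norm{z}_M\,\E\norm{h_\pm}_1\lesssim1$.

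For (c), restrict an optimal factorization of $\sum y_i$ to the supports of the $y_i$.
\end{proof}

Since $p>1$, part (a) shows that bounded block sequences in $\XX$ are weakly null. The lemma also gives the following.

\begin{corollary}\label{strong}
If $\tau=1$, then $\XX$ is strongly asymptotic $\ell_2$ for $\eta=\frac12$, and strongly asymptotic $\ell_\infty$ for $\eta=1$.
\end{corollary}

\begin{theorem}\label{const}
If $\eta=\frac12$, then $\XX$ is tight with constants.
\end{theorem}

\begin{proof}
Let $(y_l)$ be a normalized block sequence and let $b$ be an $r$-scc. Lemma \ref{comb}(a) gives $\norm{\sum\pm b_l^{1/p}y_l}\gtrsim(2^{\tau r}/r)^{1/2}$ for all signs. Hence no subspace $Y$ of $\XX$ has type $p$.

Fix $Y$ and $K$, and suppose that the intervals chosen so far end at $k$. Let $C_k$ be the type $p$ constant of $[e_i:i\le k]$, and let $C$ be the constant in Lemma \ref{asym}(b). Choose $y_1,\dots,y_n\in Y$ with
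\[
\E\Norm{\sum\pm y_i}>K(C_k+C)\Big(\sum\norm{y_i}^p\Big)^{1/p},
\]
and put $G_K=(k,k+n]$. Any $n$ vectors in $[e_i:i\notin G_K]$ satisfy the type $p$ inequality with constant $C_k+C$. So $Y$ does not embed into this space with constant $K$.
\end{proof}

\subsection{Quasi-minimality and sequential minimality}
In this subsection $\nu\in\{4,5\}$. Fix a frame and $f\in W$ with a tree-analysis. For a linked node $\be$, represent $D_\be$ as a union of intervals as in the definition of windows. Let $\Gamma_\be$ be the set of $l$ such that $I_l$ contains the starting point of $\be$ or an endpoint of one of these intervals. We say that $\be$ is \textit{broken at $l$} if $l\in\Gamma_\be$ and the immediate predecessor of $\be$ starts before $I_l$.

\begin{lemma}[Replacement]\label{replace}
There are numbers $\phi_l\ge0$ such that
\begin{enumerate}
\item[(a)] $f(x_l)\le\phi_l+\sum_{\be\text{ broken at }l}\tg(\be)f_\be(x_l)$ for every RIS $(x_l)$ in the frame,
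\item[(b)] $\norm{\sum\phi_lf_l'}_{X^*}\le3$ for all $f_l'\in W$ supported in $I_l\cap(5q_{l-1},\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_l$ be obtained from $I_l\cap\supp f$ by removing the supports of the nodes broken at $l$. If $H_l=\emptyset$, put $\phi_l=0$. Otherwise, among the nodes which start in $I_l$ and meet $H_l$, choose a node $\gamma_l$ with the least number of predecessors, and put $\phi_l=\tg(\gamma_l)$.

If $\gamma_l$ is the root, then (a) is clear; this happens for at most one $l$. Otherwise let $\al$ be the immediate predecessor of $\gamma_l$. All nodes meeting $H_l$ on the levels of the tree preceding that of $\gamma_l$ start before $I_l$, so there is only one on each such level. Hence $H_lf=\tg(\al)H_lf_\al$ and $r(\al)\le q_{l-1}$. Thus $f(H_lx_l)\le\tg(\al)w(\al)=\phi_l$, which proves (a).

We record two consequences of the choice of $\gamma_l$. First, $\gamma_l$ is not the first successor of $\al$, because $\al$ starts before $I_l$. It is not linked either, because it would then be broken at $l$. So $\al$ is regular. Second, a linked node $\be\prec\gamma_l$ is not broken at $l$. Hence $I_l$ meets $D_\be$ and contains no endpoint of its intervals, so $I_l\subset D_\be$.

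To prove (b), put for every node $\al$
\[
g_\al=\sum_{l:\ \al\prec\gamma_l}\frac{\phi_l}{\tg(\al)}f_l' .
\]
For every $l$ in this sum $\al$ starts before $I_l$. Therefore $g_\al$ is supported after $5\minsupp f_\al$. Since $\gamma_l$ starts in $I_l$, successive nodes give rise to successive sets of indices $l$. We show by induction from the terminal nodes that a non-zero $g_\al$ is dominated by a vector with the same support which is
\begin{itemize}
\item a regular functional of order $r(\al)$, if $\al$ is regular,
\item a sum of at most two successive elements of $W$, if $\al$ is special.
\end{itemize}

Let $\al$ be special with immediate successors $\be_1<\be_2<\dots$, which are regular. None of them is a node $\gamma_l$, so $g_\al=w(\al)\sum_ig_{\be_i}$. The first term is dominated by an element of $W$. For $i\ge2$, a non-zero $g_{\be_i}$ is dominated by a regular functional of order $r(\be_i)$ which is supported in $D_{\be_i}$ and starts after $\be_i$ does. So the remaining terms are dominated by a special functional with the same chain as $\al$.

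Let $\al$ be regular. Then
\[
g_\al=w(\al)\sum_{\be\in\suc(\al)}\Big(\sum_{l:\ \gamma_l=\be}f_l'+g_\be\Big),
\]
where $\suc(\al)$ is the set of immediate successors of $\al$. After replacing each $g_\be$ by its majorant we have a sum of successive elements of $W$. Assign to $\be$ the at most two elements coming from $g_\be$. Assign a term $f_l'$ to the last member of $\suc(\al)$ which starts before $I_l$. Different $l$ are assigned to different nodes, since $\gamma_l\in\suc(\al)$ starts in $I_l$. Thus each $\be$ receives at most three elements, all supported after $5\minsupp f_\be$. By (S3) the whole family is $\Sc_{r(\al)}$-admissible, which completes the induction.

Applying this to the root, and adding $f'_l$ if $\gamma_l$ is the root, we obtain (b).
\end{proof}

We call $(y_l)$ and $(y_l')$ \textit{twin sequences} if they lie in a common frame, have norms at least $\delta_1$, and $y_l,y_l'$ are $N_l$-pure in $\XX$ for some neutral $N_l\ge q_{l-1}^4$. By Corollary \ref{pure}, any two block subspaces contain twin sequences. The notion is preserved under passing to a common subsequence.

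Fix twin sequences, and let $(z_l,h_l)$ be the factorizations witnessing the purity of $y_l$. For $f\in W$ and $t\in B_T^+$ put $\theta_l=\norm{I_lt}_T$ and $x_l=z_lt_l^\tau$, with $t_l$ as in Lemma \ref{comb}. Then $x_l$ is $N_l$-pure and $\langle z_l,ft^\tau\rangle=\theta_l^\tau f(x_l)$.

Consider the nodes broken at $l$ which meet $I_l$ and have order greater than $N_l$. Their immediate predecessors start before $I_l$, so they are pairwise comparable and have orders at most $q_{l-1}\le N_l^{1/4}$. By purity, the successors of one such predecessor give at most $1/N_l$ on $x_l$, and their tags decrease at least geometrically from one predecessor to the next. So the total contribution of these nodes to Lemma \ref{replace}(a) is at most $1/N_l$. Therefore $f(x_l)\le\phi_l+\e_l$, where
\begin{equation}\label{eq:err}
\e_l=\frac1{N_l}+\sum\big\{f_\be(x_l):\ \be\text{ linked},\ l\in\Gamma_\be,\ r(\be)<N_l\big\}.
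\end{equation}
By \eqref{eq:low}, each term $f_\be(x_l)$ here is at most $1/r(\be)$.

For $g=\E[ft^\tau]\in\mc{G}$ we obtain
\[
\langle|y_l|,g^\eta\rangle\le\langle z_l,g\rangle^\eta\le(\E[\theta_l^\tau\phi_l])^\eta+(\E[\theta_l^\tau\e_l])^\eta .
\]
By (T1) and Lemma \ref{replace}(b), Lemma \ref{test} applies to $(y_l')$ and $(\phi,\theta)$. It gives, for all $(a_l)\in c_{00}$,
\begin{equation}\label{eq:dom}
\Big\langle\Big|\sum a_ly_l\Big|,g^\eta\Big\rangle\lesssim\Norm{\sum a_ly_l'}+\sum_l|a_l|\big(\E[\theta_l^\tau\e_l]\big)^\eta .
\end{equation}

\begin{theorem}\label{seq}
If $\nu=5$, then $\XX$ is sequentially minimal.
\end{theorem}

\begin{proof}
We show that twin sequences are equivalent. We have $\e_l\le\phi_l'$, where
\[
\phi_l'=\frac1{N_l}+\sum_{\be:\ l\in\Gamma_\be}\frac1{r(\be)} .
\]
By (S1) each $\Gamma_\be$ is a union of three $\sqrt{r(\be)}$-small sets, which account for the starting point, the left endpoints and the right endpoints. By (S2), \eqref{eq:2r} and Lemma \ref{tree}(d), for any $(f_l')\subset W$ lying in the frame,
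\[
\Norm{\sum\phi_l'f_l'}_{X^*}\le\sum_l\frac1{N_l}+\sum_{R\text{ coded}}\frac{6(\sqrt R+1)}{R}\lesssim1 .
\]
So Lemma \ref{test} bounds the last sum in \eqref{eq:dom} as well, and $\norm{\sum a_ly_l}\lesssim\norm{\sum a_ly'_l}$. The reverse inequality follows by symmetry.

Given a block subspace, choose in it a block sequence $(y_n)$ of $N_n$-pure vectors of norm at least $\delta_1$, with neutral $N_n\to\infty$. By Corollary \ref{pure}, every block subspace contains a twin of some subsequence of $(y_n)$. The case of an arbitrary subspace follows by a standard perturbation argument.
\end{proof}

\begin{theorem}\label{quasi}
If $\nu=4$, then $\XX$ is quasi-minimal.
\end{theorem}

\begin{proof}
Given two block subspaces, take twin sequences $(y_l)$ and $(y_l')$ in them. For a neutral $R$ we build a pair of vectors $u,u'$, located as far along the basis as we wish.

Choose inductively neutral numbers $R_k$ and $R_k$-scc's $b^k$ with successive supports $L_k$, such that
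\[
R_k\ge\max(R^2,2\bar q_{k-1}),\qquad N_l\ge R_k^4\quad(l\in L_k).
\]
Here $\bar q_k=q_{\max L_k}$, and $\bar q_0$ is the last right endpoint used before. Let $b$ be an $R$-scc for the frame $\bar I_k=(\bar q_{k-1},\bar q_k]$, and put
\[
u=\Sigma\big(R,b;\Sigma(R_k,b^k;y_l)\big),\qquad u'=\Sigma\big(R,b;\Sigma(R_k,b^k;y'_l)\big).
\]
By Lemma \ref{comb}(a), $\norm{u},\norm{u'}\gtrsim1$. Doing this successively for neutral numbers $R^{(1)}<R^{(2)}<\dots$ we obtain block sequences $(u_n)$ and $(u_n')$. Now discard all unused indices $l$ and $k$. The inequalities above remain valid, and $\bar I_k=\bigcup_{l\in L_k}I_l$.

Write one of the vectors as $u=\sum\omega_ly_l$. We claim that for every $g=\E[ft^\tau]\in\mc{G}$
\begin{equation}\label{eq:claim}
\sum_l\omega_l\big(\E[\theta_l^\tau\e_l]\big)^\eta\lesssim R^{-\eta}.
\end{equation}
Granting this, \eqref{eq:dom} gives
\[
\Norm{\sum a_nu_n}\lesssim\Norm{\sum a_nu_n'}+\max_n|a_n|\sum_n(R^{(n)})^{-\eta}\lesssim\Norm{\sum a_nu_n'} .
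\]
By symmetry $(u_n)$ and $(u_n')$ are equivalent, which proves the theorem.

For $l\in L_k$ we have $\omega_l=\xi_l^\eta(b_kb^k_l)^{1-\eta}$, where
\[
\xi_l=R2^{-\tau R}b_k^{1-\tau}\cdot R_k2^{-\tau R_k}(b_l^k)^{1-\tau}.
\]
By H\"older's inequality it suffices to show that $\sum\xi_l\theta_l^\tau\e_l\lesssim1/R$ for each fixed $(f,t)$. Applying Lemma \ref{comb}(b) on both levels, we get $\xi_l\theta_l^\tau=Rb_k'\cdot R_kb'_{k,l}$, where $(b'_k/C_0)_k$ is $R$-diffuse and $(b'_{k,l}/C_0)_{l\in L_k}$ is $R_k$-diffuse. Put $x^k=R_k\sum_{l\in L_k}b'_{k,l}x_l$. By Lemma \ref{exact}, $x^k/(5C_0)$ is $R_k$-pure. We have to estimate
\[
S=\sum_kRb_k'\sum_{l\in L_k}R_kb'_{k,l}\,\e_l .
\]
We split the terms of \eqref{eq:err}, for $l\in L_k$, into three groups. Recall that the linked nodes have distinct coded orders.

\textit{The term $1/N_l$ and the nodes with $r(\be)>R_k$.} Their sum is $\lesssim R_k^{-2}$. They contribute $\lesssim\sum_kRb_k'/R_k\lesssim1/R$ to $S$.

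\textit{The nodes with $R<r(\be)<R_k$.} By \eqref{eq:low}, $f_\be(x^k)\lesssim1/r(\be)$. They contribute $\lesssim R2^{-R}$ to $S$.

\textit{The nodes with $r(\be)<R$.} There are fewer than $R$ of them. Fix one such $\be$. The indices $k$ for which a piece of $D_\be$ starts in $\bar I_k$ form an $r(\be)$-small set. Since $f_\be(x^k)\lesssim1$, they contribute $\lesssim R\cdot R^{-3}$. For any other $k$, at most one piece meets $\bar I_k$, and its minimum is at most $\bar q_{k-1}\le R_k/2$. Then $\Gamma_\be\cap L_k$ is a union of three $R_k/2$-small sets, so these $k$ contribute $\lesssim\sum_kRb'_kR_k^{-2}\lesssim R^{-3}$. Thus the whole group contributes $\lesssim1/R$.

Hence $S\lesssim1/R$, and \eqref{eq:claim} follows.
\end{proof}

\subsection{Tightness}
All three forms of tightness come from the following criterion.

\begin{proposition}\label{crit}
Let $(R_i,D_i)$ be an infinite chain, let $(u_i)$ and $(w_i)$ be block sequences, and let $K\ge1$. Assume that for every $i$
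\begin{enumerate}
\item[(A)] $\langle|u_i|,g_i^\eta\rangle\ge1/K$, where $g_i$ is a convex combination of vectors $ft^\tau$ with $t\in B_T^+$ and with $f$ zero or regular of order $R_i$, supported in $D_i$,
\item[(B)] $w_i/K$ is $R_i$-pure in $\XX$ and $\supp w_i\cap D_i=\emptyset$.
\end{enumerate}
Then there is no $C$ such that $\norm{\sum a_iu_i}\le C\norm{\sum a_iw_i}$ for all $(a_i)\in c_{00}$.
\end{proposition}

\begin{proof}
We may restrict the vectors $f$ and $t$ in (A) to $\supp u_i$. Pass to a subsequence such that $(u_i)$ and $(w_i)$ lie in a common frame with $q_{i-1}\le R_i^{1/4}$. Let $m$ be special, and let $b$ be an $m^2$-scc supported on indices with $R_i>m^2$. Put $g=\frac1m\sum(2^{m^2}b_i)^\tau g_i$. By \eqref{eq:test}, \eqref{eq:T} and the special operation, $\norm{g}_{M^*}\lesssim1$. Hence
\[
\norm{\Sigma(m,b;u_i)}\gtrsim\langle|\Sigma(m,b;u_i)|,g^\eta\rangle\ge1/K .
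\]
On the other hand, Lemmas \ref{comb}(b) and \ref{miss} give $\norm{\Sigma(m,b;w_i)}\lesssim K(m\cdot m^{-2})^\eta$. Let $m\to\infty$.
\end{proof}

\begin{theorem}\label{range}
The space $\XX$ is tight by support if $\nu=3$, and tight by range if $\nu=4$.
\end{theorem}

\begin{proof}
Let $(v_i)$ be a normalized block sequence. Put $V_i=\supp v_i$ if $\nu=3$, and $V_i=\ran v_i$ if $\nu=4$. Since this covers subsequences as well, it suffices to rule out an embedding $U$ of $[v_i]$ into $[e_n:n\notin\bigcup_iV_i]$. The sequence $(v_i)$ is weakly null. After passing to a subsequence and perturbing $U$, we may assume that $V_i\cup\supp Uv_i\subset H_i$ for some frame $(H_i)$.

Fix a coded $R$. Apply Lemma \ref{james} repeatedly to tails of $(Uv_i)$ in this frame. We get a RIS in $\XX$ of $R$-flat vectors $y_l=\sum_{i\in A_l}a_iUv_i$ with $\norm{y_l}\ge\delta_0$, where $A_1<A_2<\dots$ and $q_l=\max H_{\max A_l}$. The set $A_l$ is $\rho_l$-small for $\rho_l=\rho(\max(R,q_{l-1}))$. As $\rho_l$ is known before $A_l$ is chosen, we can arrange that $P_l=\bigcup_{i\in A_l}V_i$ lies after $\max(R,\rho_l)$. For $\nu=4$ the set $P_l$ is then a piece, by (S2).

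Take an $R$-scc $b$, supported as far as we wish, and put
\[
w=\Sigma(R,b;y_l),\qquad u=U^{-1}w,\qquad D=\bigcup_{l\in\supp b}P_l\in\mc{D}_R .
\]
By Corollary \ref{pure}, $w$ satisfies (B) with an absolute constant. The vector $U^{-1}y_l$ is supported in $P_l$ and has norm at least $\delta_0/\norm{U}$. Choose $g_l\in\mc{G}$ for these vectors as in the proof of Lemma \ref{test}. By \eqref{eq:test} and \eqref{eq:T}, an absolute multiple of $\frac1{R+1}\sum(2^Rb_l)^\tau g_l$ shows that $u$ satisfies (A), with a constant depending only on $\norm{U}$.

Repeating this with $R_{i+1}=\sigma(R_i,D_i)$, we obtain a chain and block sequences $(u_i)$ and $(w_i)=(Uu_i)$ which contradict Proposition \ref{crit}.
\end{proof}

For $\nu=5$ the windows are too simple to separate a vector from an arbitrary isomorphic copy. They can, however, be composed of the sets $G_k$ from the definition of tightness.

\begin{theorem}\label{tight}
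If $\nu=5$, then $\XX$ is tight.
\end{theorem}

\begin{proof}
For $\eta=\frac12$ this follows from Theorem \ref{const}. Let $\eta=1$, so that $\norm{\cdot}=\norm{\cdot}_M$. It suffices to consider a block subspace $Y$. Fix in $Y$ a sequence $(y_l)$ which is a RIS in $\XX$, with $\norm{y_l}\ge\delta_0$ and $q_l=\maxsupp y_l$. Choose successive intervals $G_k$ such that, for each coded $R\le k$, the interval $G_k$ contains the support of a vector
\[
v_{k,R}=\Sigma(R,b^{k};y_l),
\]
where $b^k=b^{k,R}$ is an $(R-\sqrt R)$-scc and all $y_l$ involved are $k$-flat. By Corollary \ref{pure}, $\norm{v_{k,R}}\lesssim1$.

Suppose that $U$ embeds $Y$ into $[e_n:n\notin\bigcup_{k\in A}G_k]$, where $A$ is infinite and $\norm{U}\le1$. Fix a coded $R$ and write $v_k=v_{k,R}$. This sequence is weakly null. So, along a subsequence of $A$, there are restrictions $w_k$ of $Uv_k$ and a frame $(H_k)$ with $\norm{w_k-Uv_k}\le2^{-k}$ and $G_k\cup\supp w_k\subset H_k$.

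We claim that for each coded $R'>R$ and all sufficiently large $k$
\begin{equation}\label{eq:profile}
f(|w_k|t^\tau)\lesssim R/R'\quad\text{for all $t\in B_T^+$ and all regular $f$ of order $R'$.}
\end{equation}
Indeed, suppose that $f_k(|w_k|t_k^\tau)\ge\delta$ for infinitely many $k$, where $f_k$ is regular of order $R'$, $t_k\in B_T^+$, and both are supported in $H_k$. Take an $R'$-scc $b$ supported on such indices $k\ge R'$. Then $(R'+1)\sum_{k\in\supp b}f_k$ is the sum of an $\Sc_{2R'}$-admissible family, so $\norm{\sum_{k\in\supp b} f_k}_{X^*}\le4$ by \eqref{eq:2r}. Testing with this functional and with $2^{R'}\sum b_kt_k$ gives
\[
\delta\lesssim\norm{\Sigma(1,b;w_k)}\le\norm{\Sigma(1,b;v_k)}+2^{1-R'} .
\]
Applying Lemma \ref{comb}(b) twice, we have for $t\in B_T^+$
\[
|\Sigma(1,b;v_k)|\,t^\tau\le R\sum_{k,l}b_k'b'_{k,l}x_l,
\]
where $(x_l)$ is a RIS of $R'$-flat vectors, $b'/C_0$ is $R'$-diffuse, and $\sum_lb'_{k,l}\le C_0$. By (S1), an $s$-small set of indices $l$ involves an $s$-small set of indices $k$. So the measure $(b'_kb'_{k,l}/C_0^2)_l$ is $R'$-diffuse, and Lemma \ref{exact} gives $\norm{\Sigma(1,b;v_k)}\lesssim R/R'$. This proves the claim.

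Pass to a further subsequence so that \eqref{eq:profile} holds for every $k$ and all coded $R'$ with $R<R'<\min H_k$. Let now $b$ be a $\sqrt R$-scc, supported as far as we wish, and put
\[
u=\Sigma(1,b;v_k),\qquad w=\Sigma(1,b;w_k),\qquad D=\bigcup_{k\in\supp b}G_k\in\mc{D}_R .
\]
Then $\supp w\cap D=\emptyset$, and $\norm{w-Uu}$ is as small as we wish.

The vectors $y_l$ occurring in $u$ are supported in $D$, and any non-zero functionals supported in their supports form an $\Sc_R$-admissible family. Choose $g_l\in\mc{G}$ for $y_l$ as in the proof of Lemma \ref{test}. By \eqref{eq:test} and two applications of \eqref{eq:T}, an absolute multiple of
\[
\frac1{R+1}\sum_{k,l}\big(2^{R}b_kb^k_l\big)^\tau g_l
\]
shows that $u$ satisfies (A) with an absolute constant.

To verify (B), write $|w|t^\tau=\sum b_k'|w_k|t_k^\tau$ as in Lemma \ref{comb}(b), with $b'/C_0$ being $\sqrt R$-diffuse. Let $(f_s)$ be $\Sc_{R^{1/4}}$-admissible. The indices $k$ for which some $f_s$ starts in $H_k$ contribute $\lesssim R^{-3/2}R^{1/4}\le1/R$ to $\sum f_s(|w|t^\tau)$, by \eqref{eq:2r}. Every other $H_k$ is met by at most one $f_s$, which gives $\lesssim1$ on $|w_k|t_k^\tau$. If this $f_s$ is regular of coded order $R'>R$, then $R'<\min H_k$, and by \eqref{eq:profile} it gives $\lesssim R/R'\le1/R$. So (B) holds with an absolute constant.

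Repeating this with $R_{i+1}=\sigma(R_i,D_i)$, we obtain a chain and block sequences $(u_i)$, $(w_i)$ satisfying (A) and (B), with $\sum\norm{w_i-Uu_i}$ as small as we wish. Since $\norm{u_i}\gtrsim1$, we can make the two sequences equivalent. This contradicts Proposition \ref{crit}.
\end{proof}

\section{Uniform inhomogeneity and local minimality}

The next lemma adapts to $\XX$ the interlaced vectors of \cite{kl} and \cite{adkm}.

\begin{lemma}\label{inter}
Let $\tau=\frac12$. For any block subspaces $Y_1,\dots,Y_n$ there are disjointly supported vectors $u_i\in Y_i$ with $\norm{u_i}\gtrsim1$ and $\norm{\sum_iu_i}\lesssim n^{1-\eta}$.
\end{lemma}

\begin{proof}
Fix neutral numbers $n\le R_1<\dots<R_n$. We define \textit{clusters} by downward induction on the level. A cluster $\kappa$ of level $|\kappa|=i$ \textit{over} $q$ begins with a vector $y_\kappa\in Y_i$ which is $q$-flat in $\XX$ and has norm at least $\delta_0$. If $i<n$, this vector is followed by finitely many successive clusters of level $i+1$, each over the last point of what precedes it. These clusters carry an $R_{i+1}$-scc with full support, taken with respect to their last points. Clusters exist over every $q$, by Lemma \ref{james} and the existence of scc's.

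In the same way take successive clusters of level $1$, the first one over $n$, which carry an $R_1$-scc. All the vectors $y_\kappa$, in their natural order, form a RIS in $\XX$ with a frame $(I_\kappa)$, where $\max I_\kappa=q_\kappa=\maxsupp y_\kappa$. Let $(z_\kappa,h_\kappa)$ be the corresponding factorizations. Let $\bar I_\kappa$ be the union of the intervals of all vectors in the cluster $\kappa$.

Let $b_\kappa$ be the product of the scc coefficients of $\kappa$ and of the clusters containing it. On each level, $(b_\kappa)$ is a probability. By Lozanovski\u\i's factorization, $b_\kappa=\theta_\kappa\theta^*_\kappa$, where for each $i$ the vectors $\sum_{|\kappa|=i}\theta_\kappa e_{q_\kappa}$ and $\sum_{|\kappa|=i}\theta^*_\kappa e_{q_\kappa}$ have norm one in $T$ and $T^*$ respectively. Put
\[
u_i=\sum_{|\kappa|=i}\big(R_i\theta_\kappa^{-1/2}\big)^\eta b_\kappa y_\kappa\in Y_i .
\]
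By (S2), non-zero functionals supported in the intervals $I_\kappa$, $|\kappa|=i$, form an $\Sc_{R_1+\dots+R_i}$-admissible family. Lemma \ref{test} with $\phi_\kappa=1/R_i$ therefore gives $\norm{u_i}\gtrsim1$.

We have $|\sum u_i|\le z^\eta h^{1-\eta}$, where
\[
z=\sum_\kappa R_{|\kappa|}\sqrt{b_\kappa\theta_\kappa^*}\,z_\kappa,\qquad h=\sum_\kappa b_\kappa h_\kappa,\qquad\norm{h}_1\le n .
\]
It remains to show that $\norm{z}_M\lesssim1$. Fix $f\in W$ and $t\in B_T^+$, and put $\mu_\kappa=\theta^*_\kappa\norm{I_\kappa t}_T$. By (T1), and by (T2) applied to the $n$ levels, $\sum_\kappa\mu_\kappa\lesssim1$. Moreover
\[
f(zt^{1/2})=\sum_\kappa R_{|\kappa|}\sqrt{b_\kappa\mu_\kappa}\,f(x_\kappa),
\]
where $(x_\kappa)$ is a RIS.

Call $\kappa$ \textit{exceptional} if a node of $f$ of height at most $R_{|\kappa|}/2$ starts in $\bar I_\kappa$. By Lemma \ref{tree}(a), the exceptional clusters of level $i$ have $b$-measure at most $4^{-R_i}$. By the Cauchy--Schwarz inequality, all exceptional clusters contribute $\lesssim\sum_iR_i2^{-R_i}\le1$.

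If $\kappa$ is not exceptional and $f$ meets $\bar I_\kappa$, let $\be_\kappa$ be given by Lemma \ref{tree}(b) for $\bar I_\kappa$ and $r=R_{|\kappa|}/2$, and put $\psi_\kappa=\tg(\be_\kappa)w(\be_\kappa)$. For all other $\kappa$ put $\psi_\kappa=0$. By Lemma \ref{tree}(b),(c), for non-exceptional $\kappa$ we have $f(x_\kappa)\le\psi_\kappa\le4/R_{|\kappa|}$.

Consider nested clusters $\kappa_1\supset\dots\supset\kappa_n$ of levels $1,\dots,n$. Let $i$ be the first level, if there is one, with $\psi_{\kappa_i}\ge R_i^{-2}$. By Lemma \ref{tree}(c), $\hgt(\be_{\kappa_i})+r(\be_{\kappa_i})\le2R_i^2$. Let $k>i$ and $\psi_{\kappa_k}\ne0$. The nodes $\be_{\kappa_i}$ and $\be_{\kappa_k}$ both contain $\bar I_{\kappa_k}\cap\supp f$ in their supports, so they are comparable. Since $R_k/2>2R_i^2$, we have $\be_{\kappa_i}\prec\be_{\kappa_k}$. The operations after $\be_{\kappa_i}$, up to and including $\be_{\kappa_k}$, have total order at least $R_k/2-2R_i^2\ge R_k/3$. Hence $\psi_{\kappa_k}\le\psi_{\kappa_i}\cdot4/R_k\le16/(R_iR_k)$. In all cases
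\[
\sum_{k=1}^nR_k\psi_{\kappa_k}\le\sum_{k=1}^n\frac1{R_k}+4+\frac{16n}{R_1}\le21 .
\]
Averaging with respect to $(b_{\kappa_n})$ gives $\sum_\kappa R_{|\kappa|}b_\kappa\psi_\kappa\le21$. The non-exceptional clusters therefore contribute at most
\[
\Big(\sum_\kappa R_{|\kappa|}b_\kappa\psi_\kappa\Big)^{1/2}\Big(\sum_\kappa R_{|\kappa|}\mu_\kappa\psi_\kappa\Big)^{1/2}\lesssim1 .\qedhere
\]
\end{proof}

\begin{theorem}\label{local}
If $\tau=\frac12$, then $\XX$ is uniformly inhomogeneous. If $\eta=1$, then $\XX$ is locally minimal.
\end{theorem}

\begin{proof}
By a standard perturbation argument it suffices to consider block subspaces. Let $\tau=\frac12$ and let $Y_1,\dots,Y_{2n}$ be given. By Lemma \ref{inter} and unconditionality there are unit vectors $y_i\in Y_i$, $i\le n$, with $\norm{\sum_{i\le n}y_i}\lesssim n^{1-\eta}$. For $i>n$ choose successive unit vectors $y_i\in Y_i$ supported after $n$. Lemma \ref{test} with $\phi_i=\frac12$ and $\theta_i=\frac1n$ gives $\norm{\sum_{i>n}y_i}\gtrsim n^{1-\eta/2}$. The ratio of the two bounds tends to infinity with $n$.

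If $\eta=1$, then every block subspace contains the spaces $\ell_\infty^n$ with an absolute constant. This follows from Lemma \ref{inter} for $\tau=\frac12$, and from Corollary \ref{strong} for $\tau=1$. Every finite dimensional space embeds with constant $2$ into some $\ell_\infty^n$, so $\XX$ is locally minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\XX_{\nu,\eta,\tau}$ is of type (3) for $\nu=3$ by Theorem \ref{range}, of type (4) for $\nu=4$ by Theorems \ref{quasi} and \ref{range}, and of type (5) for $\nu=5$ by Theorems \ref{seq} and \ref{tight}. The table follows from Corollary \ref{strong} and Theorems \ref{const} and \ref{local}. A tight space has no minimal subspace \cite{fr1}, so it contains neither $c_0$ nor $\ell_1$. Since the basis is unconditional, $\XX_{\nu,\eta,\tau}$ is reflexive by James' theorem. The three classes of type (6) contain the classical examples recalled in the Introduction.
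\end{proof}

\begin{thebibliography}{99}
\bibitem{aa} D.E. Alspach, S.A. Argyros, \textit{Complexity of weakly null sequences}, Dissertationes Math. 321 (1992).
\bibitem{ad} S.A. Argyros, I. Deliyanni, \textit{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. 349 (1997), 973--995.
\bibitem{adkm} S.A. Argyros, I. Deliyanni, D. Kutzarova, A. Manoussakis, \textit{Modified mixed Tsirelson spaces}, J. Funct. Anal. 159 (1998), 43--109.
\bibitem{amp} S.A. Argyros, A. Manoussakis, A. Pelczar-Barwacz, \textit{A type (4) space in (FR)-classification}, arXiv:1206.0651.
\bibitem{at} S.A. Argyros, A. Tolias, \textit{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. 170 (2004), no. 806.
\bibitem{cjt} P.G. Casazza, W.B. Johnson, L. Tzafriri, \textit{On Tsirelson's space}, Israel J. Math. 47 (1984), 81--98.
\bibitem{co} P.G. Casazza, E. Odell, \textit{Tsirelson's space and minimal subspaces}, Longhorn Notes, University of Texas (1982--83), 61--72.
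\bibitem{cs} P.G. Casazza, T.J. Shura, \textit{Tsirelson's space}, Lecture Notes in Math. 1363, Springer, 1989.
\bibitem{fr1} V. Ferenczi, C. Rosendal, \textit{Banach spaces without minimal subspaces}, J. Funct. Anal. 257 (2009), 149--193; arXiv:0711.1350.
\bibitem{fr2} V. Ferenczi, C. Rosendal, \textit{Banach spaces without minimal subspaces -- examples}, Ann. Inst. Fourier 62 (2012), 439--475.
\bibitem{fs} V. Ferenczi, Th. Schlumprecht, \textit{Subsequential minimality in Gowers and Maurey spaces}, Proc. London Math. Soc. 106 (2013), 163--202.
\bibitem{fj} T. Figiel, W.B. Johnson, \textit{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974), 179--190.
\bibitem{g0} W.T. Gowers, \textit{A solution to Banach's hyperplane problem}, Bull. London Math. Soc. 26 (1994), 523--530.
\bibitem{g2} W.T. Gowers, \textit{An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002), 797--833.
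\bibitem{gm} W.T. Gowers, B. Maurey, \textit{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.
\bibitem{j} R.C. James, \textit{Uniformly non-square Banach spaces}, Ann. of Math. 80 (1964), 542--550.
\bibitem{kl} D. Kutzarova, P.-K. Lin, \textit{Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. 128 (2000), 2059--2068.
\bibitem{lo} G.Ya. Lozanovski\u\i, \textit{On some Banach lattices}, Siberian Math. J. 10 (1969), 419--431.
\bibitem{mp} A. Manoussakis, A. Pelczar-Barwacz, \textit{Types of tightness in spaces with unconditional basis}, arXiv:1303.2370.
\bibitem{mr} B. Maurey, H.P. Rosenthal, \textit{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.
\bibitem{tc} A. Tcaciuc, \textit{On the existence of asymptotic-$\ell_p$ structures in Banach spaces}, Canad. Math. Bull. 50 (2007), 619--631.
\end{thebibliography}
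\end{document}
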